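\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Speckle Saturation and Incomplete Superfluorescence of Photonic Paint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the nonlinear stage of superfluorescence in a medium where light diffuses. It is shown that the radiation grows as a frozen Gaussian speckle pattern, and that the pulse is therefore not a hyperbolic secant. For uniform mean intensity the pulse is expressed through Dawson's integral. At fast escape of radiation its peak is $0.537$ of the accepted value, and $35.8\%$ of the excitation stays in the atoms. For an open slab, with all diffusion modes retained, the peak cannot exceed $0.672$ of the accepted value. In the bulk of a thick sample there is no spiking.
\end{abstract}

\section{Introduction}

Multiple scattering holds light inside a pumped medium and can take the place of a resonator \cite{paint}. If the atoms keep their phase memory, such a photonic paint can decay cooperatively \cite{Dicke}.

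The theory of this decay was given by Zyuzin \cite{Z1}. For a slab of thickness $L$, mean free path $l$ and atomic density $\rho$ he found the cooperation number $N_C\sim\rho\lambda^2L^2/l$, where $\lambda$ is the wavelength. For fast escape of radiation and weak dephasing he obtained a hyperbolic-secant pulse that carries away all the stored energy. For slow escape he expected spiking. The calculation keeps one diffusion mode, and it replaces the inversion by its average when the polarization is computed. The same pulse shape was obtained for a quasiballistic slab \cite{Z2}.

Recent work on extended systems has given general bounds on the collective decay rate \cite{Mok}, and has shown that the burst survives disorder in a waveguide \cite{Zhang}. These results concern mainly the scaling of the peak. For the shape of the pulse in a diffusive medium we know of no improvement on Ref.~\cite{Z1}.

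Here we remove both approximations. The scaling of $N_C$ survives, but the pulse changes. Atoms in bright speckle spots turn faster than atoms in dark spots, and they begin to reabsorb while the others are still emitting. This effect does not become small as $N_C$ grows.

When the mean intensity is uniform, as in a slab with strongly reflecting faces, we reduce the many-mode problem to a pendulum in the potential $1-AF(A/2)$. Here $A$ is the root-mean-square pulse area and $F$ is Dawson's integral. The reduction holds for any loss rate, and we prove an error bound for it directly from the Maxwell--Bloch equations. Only $64.2\%$ of the energy is released. At fast escape the pulse is asymmetric, and its peak is $0.537$ of the hyperbolic-secant peak.

For the open slab of Ref.~\cite{Z1} we show that this ratio is below $0.672$, and we find the leading edge of the pulse as a convergent series. Three terms of the series give the estimate $0.42$ for the ratio. In the bulk of a thick slab the field energy passes through one maximum and tends monotonically to half the stored energy.

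Several ingredients have precedents. Gaussian local fields are used in the theory of stationary nonlinear transport \cite{Wellens}. Dawson's integral describes Rabi oscillations in a given chaotic field \cite{Knight}. Unequal coupling to a single standing-wave mode is known to reduce the peak and to leave atoms excited \cite{Norcia}, and transverse inhomogeneity weakens ringing in a pencil-shaped sample \cite{Mattar}. In a paint the pattern is created by noise in a large number of modes. What has to be shown is that it survives the saturation which it causes.

\section{Basic equations}

We use the scalar classical model of Ref.~\cite{Z1}, without dephasing, relaxation or inhomogeneous broadening. The slab is wide, $L\gg l\gg\lambda=2\pi/k$, the diffusion constant is $D=cl/3$, and the density of modes is $\nu=2/c\lambda^2$.

Let $\rho w$ be the inversion density, $i\mu\rho s$ the polarization and $\hbar E/\mu$ the field, where $\mu$ is the dipole moment. The Maxwell--Bloch equations are
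\begin{equation}
\dot s=wE,\qquad \dot w=-\mathrm{Re}\,(s^*E), \label{bloch}
\end{equation}
\begin{equation}
\dot E+(\kappa+iH)E=s/\tau_0^2 . \label{wave}
\end{equation}
Here $\tau_0^2=\hbar/2\pi\rho\omega\mu^2$, and $\kappa\ge0$ describes uniform loss. The wave operator $H=H_0-i\Upsilon$ of the passive medium is measured from the atomic frequency $\omega$. Its Hermitian part $H_0$ contains the disorder, and $\Upsilon\ge0$ describes escape through the faces.

We denote by $\omega_1$ the decay rate of the slowest diffusion mode. For open faces and $\kappa=0$ it is $\pi^2D/L^2$. For reflecting faces it is $2\kappa$; in diffusion theory a weak transmission of the faces acts as such a uniform loss. The cooperation number of Ref.~\cite{Z1} is
\begin{equation}
N_C=6c\rho\lambda^2/\omega_1 .
\end{equation}
We work to leading order at $\ln N_C\gg1$ and assume $\rho\lambda^3\gg N_C^{1/3}$.

Equation (\ref{bloch}) has the form $\dot{\mathbf S}=J(E)\mathbf S$ for the unit vector $\mathbf S=(s,w)$. The real $3\times3$ matrix $J(E)$ is antisymmetric, is real-linear in $E$, and has norm $|E|$. A pulse of constant phase and complex area $\theta$ takes an excited atom to
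\begin{equation}
\mathbf n(\theta)=\left(\frac{\theta}{|\theta|}\sin|\theta|,\ \cos|\theta|\right).
\end{equation}

We divide the sample into $M$ cells whose volume $v$ is a fixed small fraction of $\lambda^3$. The incoherent initial state is represented by random tipping angles \cite{Haake},
\begin{equation}
\mathbf S_j(0)=\mathbf n(\varepsilon\zeta_j),\qquad E_j(0)=0,\qquad \varepsilon^2=1/\rho v ,
\end{equation}
where the $\zeta_j$ are independent circular Gaussian variables of unit variance. Angular brackets denote the average over $\zeta$ in a given sample, and $\|X\|^2=M^{-1}\sum_j\langle|X_j|^2\rangle$.

Our error estimates rest on the following observation. Suppose that trial unit vectors satisfy $d\tilde{\mathbf S}/dt=J(\tilde E)\tilde{\mathbf S}+\mathbf e$. Then
\[
\frac{d}{dt}(\mathbf S-\tilde{\mathbf S})=J(E)(\mathbf S-\tilde{\mathbf S})+J(E-\tilde E)\tilde{\mathbf S}-\mathbf e .
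\]
The first term is a rotation and does not change the length. Hence, for fields of any strength,
\begin{equation}
\frac{d}{dt}\|\mathbf S-\tilde{\mathbf S}\|\le\|E-\tilde E\|+\|\mathbf e\| . \label{stab}
\end{equation}

In the rest of this section and in the next one the escape is fast, $\omega_1\tau_0\gg1$. Dropping $\dot E$ in (\ref{wave}) gives $E=Gs$ with $G=\tau_0^{-2}(\kappa+iH)^{-1}$. The growth rate of the amplitude is $\Gamma=2/\omega_1\tau_0^2$, and the delay time is $t_0\simeq(\ln N_C)/2\Gamma$, as will be seen from Eq.~(\ref{linear}).

Let us show that the field remains Gaussian during saturation. Let $\Pi$ be the orthogonal projection of a random variable onto linear combinations of the $\zeta_j$. Consider the auxiliary problem in which $\tilde{\mathbf S}$ obeys the full Bloch equations, with the same initial data, in the Gaussian field $\tilde E=G\Pi\tilde s$. The omitted polarization is $h=\tilde s-\Pi\tilde s$. With $\Lambda$ the operator norm of $G$,
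\begin{equation}
\|E-\tilde E\|\le\Lambda\|\mathbf S-\tilde{\mathbf S}\|+\|Gh\| . \label{fielderr}
\end{equation}

To bound the last term, we include the initial tipping in the field, $B_j(t)=\varepsilon\zeta_j\delta(t)+\tilde E_j(t)$, and define
\[
m_{ij}(t)=\int_{0-}^t\!\int_{0-}^t dt_1dt_2\,|\langle B_i(t_1)B_j^*(t_2)\rangle| .
\]
Let $\Phi(\alpha)$ be the average $\langle\tilde s_i\tilde s_j^*\rangle$ in which $\tilde s_j$ is computed with the noise $\alpha\zeta+\sqrt{1-\alpha^2}\,\zeta'$, where $\zeta'$ is an independent copy of $\zeta$. The function $\Phi$ is odd, and its linear term is the correlator of the projections $\Pi\tilde s$. Thus $\langle h_ih_j^*\rangle=\Phi(1)-\Phi'(0)$.

By Price's theorem \cite{Price}, each derivative in $\alpha$ inserts one functional derivative on $\tilde s_i$ and one on $\tilde s_j^*$, contracted with the cross-correlator of the real components of $B_i$ and $B_j$. This $2\times2$ matrix has two singular values equal to $|\langle B_iB_j^*\rangle|/2$. A functional derivative of $\tilde{\mathbf S}$ of any order, taken along unit directions, is a product of rotations and of matrices $J$ of unit norm, applied to a unit vector. Its length is at most one. It follows that $|\Phi'''|\le m_{ij}^3$, and Taylor's formula gives $|\langle h_ih_j^*\rangle|\le m_{ij}^3/6$. From (\ref{stab}) and (\ref{fielderr}) we obtain
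\begin{equation}
\|\mathbf S-\tilde{\mathbf S}\|\le\int_0^tdt'\,e^{\Lambda(t-t')}
\Big[\frac1{6M}\sum_{ij}|(G^\dagger G)_{ij}|\,m_{ij}^3(t')\Big]^{1/2}. \label{closure}
\end{equation}
This inequality is exact for every sample.

Its right side involves only linear waves. Indeed, Gaussian integration by parts gives
\begin{equation}
\Pi\tilde s_j(t)=\int_{0-}^tdt'\,R_j(t,t')B_j(t'),\qquad
R_j(t,t')=\Big\langle\frac{\delta\tilde s_j(t)}{\delta B_j(t')}\Big\rangle , \label{resp}
\end{equation}
so $\tilde E$ propagates in a medium with a local, noise-independent susceptibility. We treat this linear problem in the usual diffusion approximation. In the estimates below, powers of $\ln N_C$ are omitted.

The normalized field correlator $g(r)$ in a given sample has mean square of order $(kr)^{-2}e^{-r/l}+1/k^2lr$ for $\lambda<r<L$, and it decays exponentially at larger distances \cite{Shapiro,Mirlin}. The same holds for $G^\dagger G$, whose diagonal elements are of order $\Gamma^2\nu v\omega_1$. The square bracket in (\ref{closure}) is therefore at most of order
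\begin{equation}
\Gamma^2\left[\eta^2e^{6\Gamma(t'-t_0)}+\frac{\varepsilon^4}{N_C}\right],\qquad
\eta^2=\nu\omega_1\!\int\! d^3r\,|g|^4\sim\frac{\omega_1}{\omega}+\frac1{k^2lL}. \label{eta}
\end{equation}
The first term comes from the amplified field and the second from the initial tipping. The mixed terms are bounded by their sum.

For uniform loss $\Lambda\le\Gamma$. For the open slab we need the smallest singular value of $H$, which is the gap of the matrix $H_0\sigma_x+\Upsilon\sigma_y$. Up to a rotation of the Pauli matrices, this is the effective Hamiltonian of the same slab between two superconductors of equal phase \cite{Frahm}. Its gap is $3.12D/L^2$, apart from exponentially rare states \cite{gap}. Hence $\Lambda=1.58\,\Gamma$. Since $\Lambda<3\Gamma$, the first term in (\ref{eta}) does not accumulate during the long delay. At the time of the pulse, (\ref{closure}) is of order $\eta+\varepsilon^2N_C^{0.3}\ll1$. By (\ref{fielderr}) the field is reproduced with the same accuracy, and we omit the tildes.

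The response $R_j$ is determined by the local correlator $C(\mathbf r;t_1,t_2)=\langle E(t_1)E^*(t_2)\rangle$. This is a sum over many modes, and it is a smooth function of $\mathbf r$ up to fluctuations of order $(kl)^{-1/2}$ \cite{Shapiro}. We multiply the wave equation at $t_1$ by $E^*(t_2)$ and add the conjugate equation with the times interchanged. The result is a continuity equation, and ladder summation gives the current $-D\nabla C$. Thus
\begin{equation}
(2\kappa-D\nabla^2)C=\frac1{\tau_0^2}\big\langle s(t_1)E^*(t_2)+E(t_1)s^*(t_2)\big\rangle_C+\frac{2\pi\nu}{\rho\tau_0^4}. \label{transport}
\end{equation}
The average $\langle\dots\rangle_C$ refers to one initially excited atom, driven according to (\ref{bloch}) by a circular Gaussian field with correlator $C$. The last term follows from $\mathrm{Re}\,G_{jj}=\pi\nu v/\tau_0^2$ and matters only in the linear stage.

Equation (\ref{transport}) is closed. The approximation of Ref.~\cite{Z1} amounts to $R(t,t')=\langle w(t')\rangle$. It already fails in the first nonlinear order, because $\langle|E|^4\rangle=2\langle|E|^2\rangle^2$.

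\section{Cooperative decay at fast escape of radiation}

In this section time is measured in units of $1/\Gamma$, the field in units of $\Gamma$, and $x=\pi z/L$ is the coordinate across the slab. For the open slab, Eq.~(\ref{transport}) becomes
\begin{equation}
-2\partial_x^2C=\big\langle s(t_1)E^*(t_2)+E(t_1)s^*(t_2)\big\rangle_C+12\pi/N_C, \label{slab}
\end{equation}
with $C=0$ at $x=0,\pi$. In the uniform case $-\partial_x^2$ is replaced by $1$.

We describe the pulse by $\mathcal I=-d\bar w/dt$, where the bar denotes the average over noise and volume. The atoms release $\rho V\Gamma\mathcal I/2$ photons per second, $V$ being the volume. The result of Ref.~\cite{Z1} is a pulse $\mathcal I=\mathrm{sech}^2(t-\mathrm{const})$ of unit height.

In the linear stage $s=\int_0^tE\,dt'$. Expansion in diffusion modes and a Laplace transform in both times give
\begin{equation}
C=\frac{24}{N_C}\sum_{n\ \mathrm{odd}}\frac{\sin nx}{n^3}\,
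e^{(t_1+t_2)/2n^2}\,I_0\!\left(\frac{\sqrt{t_1t_2}}{n^2}\right), \label{linear}
\end{equation}
where $I_0$ is the modified Bessel function. We define $t_0$ by $e^{2t_0}=N_C\sqrt{2\pi t_0}/24$ and put $u=e^{t-t_0}$. At fixed $t_{1,2}-t_0$ the large-argument form of $I_0$ gives
\begin{equation}
C=u_1u_2\sin x\,\big[1+O(1/\ln N_C)\big]. \label{match}
\end{equation}
In the uniform case only $n=1$ is present, $\sin x$ is replaced by $1$, and $24$ by $6\pi$.

A correlator that factorizes in time describes a frozen speckle pattern. Gain narrowing has made the coherence time longer than the pulse. To leading order the pulse is thus the solution of (\ref{slab}), without the last term, that starts as (\ref{match}) at small $u$. This problem contains no parameters.

We first solve the uniform case. Let $E=\xi\dot A(t)$, where $\xi$ is a circular Gaussian variable of unit variance. The Bloch equations give $\mathbf S=\mathbf n(A\xi)$, so the mean inversion is
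\begin{equation}
U(A)=\int_0^\infty2r\,e^{-r^2}\cos Ar\,dr=1-AF(A/2),\qquad F(y)=e^{-y^2}\!\int_0^ye^{r^2}dr . \label{U}
\end{equation}
The part of the polarization that follows the pattern is
\[
p(A)=\langle s\xi^*\rangle=\langle|\xi|\sin A|\xi|\rangle=-U'(A).
\]
Equation (\ref{slab}) now reads $2\dot A_1\dot A_2=p(A_1)\dot A_2+\dot A_1p(A_2)$. It is satisfied for all $t_1$ and $t_2$ if $\dot A=p(A)$. The pattern therefore stays frozen, and the whole pulse is given by
\begin{equation}
\mathcal I=p^2(A),\qquad \bar w=U(A),\qquad
t-t_0=\ln A+\int_0^A\Big[\frac1{p(A')}-\frac1{A'}\Big]dA' . \label{pulse}
\end{equation}

The Taylor series of (\ref{U}) is $U=\sum_n(-1)^nn!\,A^{2n}/(2n)!$. It shows that $p'=U-Ap/2$ and $p=A\,{}_1F_1(2;\frac32;-A^2/4)$. Kummer's transformation then yields
\begin{equation}
p(A)=Ae^{-A^2/4}\Big[1-\sum_{n\ge1}\frac{(A^2/4)^n}{(4n^2-1)\,n!}\Big]. \label{p}
\end{equation}
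The bracket is concave and decreases to $-\infty$. Hence $p$ has exactly one positive zero $A_*$, and $\ln p$ is concave on $(0,A_*)$, so the pulse has one maximum. Evaluating the series, we find
\begin{equation}
A_*=3.004,\qquad U(A_*)=-\frac{2}{A_*^2-2}=-0.285,\qquad
\mathcal I_{\max}=0.537\quad(A=1.19). \label{numbers}
\end{equation}

The pulse ends at $A_*$, where emission in the darker spots is balanced by absorption in the brighter ones. The released fraction of the energy is $[1-U(A_*)]/2=0.642$. Since $p'(A_*)=U(A_*)$, the intensity rises as $e^{2t}$ but falls only as $e^{-0.57t}$.

We now turn to the open slab. At equal times (\ref{slab}) is the energy balance $-C''=\mathrm{Re}\langle sE^*\rangle$, where primes denote derivatives in $x$. Since $|s|\le1$ and the field is Gaussian,
\begin{equation}
-C''\le\langle|E|\rangle=\beta\sqrt C,\qquad \beta=\sqrt\pi/2 . \label{ineq}
\end{equation}
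Let $Y$ be the positive solution of $-Y''=\beta\sqrt Y$ that vanishes at both faces. Its first integral is $Y'^2=\frac43\beta(Y_m^{3/2}-Y^{3/2})$. The condition that the maximum $Y_m$ be reached at $x=\pi/2$ gives
\[
Y_m^{1/4}=\frac{\pi}{b}\sqrt{\frac\beta3},\qquad Y'(0)=\frac{\pi^4}{18b^3},\qquad
b=\int_0^1\frac{dr}{\sqrt{1-r^{3/2}}}=\frac23B\Big(\frac23,\frac12\Big)=1.7247 .
\]

The number $\alpha=\sup C/Y$ is finite because $Y'\ne0$ at the faces. By (\ref{ineq}), $-C''\le-\sqrt\alpha\,Y''$. The function $\sqrt\alpha\,Y-C$ is thus concave and vanishes at the faces, so $C\le\sqrt\alpha\,Y$. This means $\alpha\le\sqrt\alpha$, and hence $C\le Y$. Integrating (\ref{ineq}) across the slab, we obtain at all times
\begin{equation}
\mathcal I\le\frac2\pi Y'(0)=\frac{\pi^3}{9b^3}<0.672 . \label{bound}
\end{equation}
The hyperbolic-secant pulse is therefore excluded. No truncation in diffusion modes was used.

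The leading edge of the actual pulse can be found as a series. We put $E=\sum_{m\ge0}\xi_mu^{2m+1}$ and $s=\sum_{m\ge0}s_mu^{2m+1}$, with $c_{mn}(x)=\langle\xi_m\xi_n^*\rangle$ and $c_{00}=\phi=\sin x$. Equation (\ref{slab}) gives
\begin{equation}
-c_{mn}''-q_{mn}^2c_{mn}=f_{mn},\qquad q_{mn}^2=\frac12\Big(\frac1{2m+1}+\frac1{2n+1}\Big), \label{rec}
\end{equation}
where $f_{mn}$ is a polynomial in the coefficients of lower order. For $m+n>0$ we have $q_{mn}^2\le2/3$. The operator on the left then has a positive inverse, whose norm on bounded functions is at most $\frac32[\sec(\pi/\sqrt6)-1]<4$. All coefficients are thus uniquely determined.

In the term of order $2r+1$ in the field, the time integrations in (\ref{bloch}) give a factor of at most $1/(2r+1)!$, and the Gaussian average gives $(r+1)!$ pairings. Consequently $\sum\max_x|c_{mn}|\,u^{2(m+n+1)}$ is majorized term by term by the solution $X$ of
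\[
X=u^2+4\sum_{r\ge1}\frac{(r+1)!}{(2r+1)!}X^{r+1}.
\]
This solution is analytic near $u=0$, so the series converges there.

The first terms of the polarization are $s_0=\xi_0$ and
\[
s_1=\frac{\xi_1}3-\frac{|\xi_0|^2\xi_0}6,\qquad
5s_2=\xi_2-\frac{|\xi_0|^2\xi_1}2-\frac{\xi_0\,\mathrm{Re}(\xi_0^*\xi_1)}3+\frac{|\xi_0|^4\xi_0}{24}.
\]
After averaging,
\begin{equation}
c_{10}''+\frac23c_{10}=\frac{\phi^2}6,\quad
c_{11}''+\frac13c_{11}=\frac{\phi c_{10}}3,\quad
c_{20}''+\frac35c_{20}=\frac{\phi c_{10}}6-\frac{\phi^3}{40}.
\end{equation}
The first of these equations has the solution
\[
c_{10}=\frac3{20}-\frac{\sin^2x}{20}-\frac3{20}\,\frac{\cos[\sqrt{2/3}\,(x-\pi/2)]}{\cos(\pi/\sqrt6)} .
\]

The intensity $\mathcal I=(2/\pi)C'(0)$ requires only the slopes at the face. For a symmetric solution of $c''+q^2c=f$, integration by parts gives
\[
c'(0)=-\frac1{\cos(q\pi/2)}\int_0^{\pi/2}f(x)\cos[q(x-\pi/2)]\,dx .
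\]
The integrals are elementary, and $c_{10}'(0)=-0.4131$, $c_{11}'(0)=0.1709$, $c_{20}'(0)=0.1901$. Hence
\begin{equation}
\mathcal I=\frac2\pi\left(u^2-0.8261\,u^4+0.5511\,u^6+\dots\right).
\end{equation}

It is convenient to eliminate time in favor of the depletion $y=1-\bar w=\int\mathcal I\,dt$:
\begin{equation}
\mathcal I=\left\{\begin{array}{ll}
2y-y^2 & \mbox{hyperbolic secant},\\[2pt]
2y-2y^2+\frac29y^3+\dots & \mbox{uniform intensity},\\[2pt]
2y-2.595\,y^2+0.52\,y^3+\dots & \mbox{open slab}.
\end{array}\right. \label{compare}
\end{equation}
The exact coefficient of $y^2$ for the slab is $-(\pi\sqrt6/10)\tan(\pi/\sqrt6)$. Saturation is thus $2.6$ times stronger than the hyperbolic secant implies.

The cubic polynomial for uniform intensity has its maximum at $0.532$, within about one percent of (\ref{numbers}). The one for the slab gives $0.42$. This last number is an extrapolation and we have no error bound for it, in contrast to (\ref{bound}).

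\section{Arbitrary loss rate and absence of spiking}

We now return to Eq.~(\ref{wave}) and to the original units, and let $\kappa\tau_0$ be arbitrary. We derive the frozen pattern again, without the transport equation.

The growth rate is now defined by $\Gamma W=\tau_0^{-2}$, where $W=\Gamma+\kappa$. Let $A(t)$ be the solution of
\begin{equation}
\ddot A+\kappa\dot A=-U'(A)/\tau_0^2 \label{pend}
\end{equation}
that leaves the origin as $u=e^{\Gamma(t-t_0)}$. The single-mode theory \cite{Dicke} has $\cos A$ in place of $U(A)$.

Suppose that a trial field satisfies (\ref{wave}) with the source $\tilde s/\tau_0^2+f$. Since $\Upsilon\ge0$,
\[
\frac d{dt}\|E-\tilde E\|\le-\kappa\|E-\tilde E\|+\Gamma W\|\mathbf S-\tilde{\mathbf S}\|+\|f\| .
\]
Adding (\ref{stab}), we find for $\Delta=\|\mathbf S-\tilde{\mathbf S}\|+\|E-\tilde E\|/W$
\begin{equation}
\dot\Delta\le\Gamma\Delta+\|\mathbf e\|+\|f\|/W . \label{gron}
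\end{equation}
Errors thus grow no faster than the linear signal itself. We apply (\ref{gron}) before and after a matching time $T$.

1) For $t\le T$ we use the Gaussian solution of the linear equation
\[
\ddot\theta+(\kappa+iH)\dot\theta=\theta/\tau_0^2,\qquad\theta(0)=\varepsilon\zeta,\quad\dot\theta(0)=0,
\]
and take $\tilde{\mathbf S}=\mathbf n(\theta)$, $\tilde E=\dot\theta$. The residual $\mathbf e$ equals the component of $\dot\theta$ perpendicular to $\theta$, multiplied by $\sin|\theta|/|\theta|-\cos|\theta|$. Hence $|\mathbf e|\le|\theta|^2|\dot\theta|/3$, while $|f|\le\Gamma W|\theta|^3/6$. We choose $T$ so that $a=\|\theta(T)\|\le1$, and fix $t_0$ by $u(T)=a$. Then $\Delta(T)\le a\eta_0$, where
\begin{equation}
\eta_0=\frac1a\int_0^Te^{\Gamma(T-t)}\big(\|\theta^2\dot\theta\|+\Gamma\|\theta^3\|\big)dt .
\end{equation}

2) For $t\ge T$ we use the normalized pattern $\xi_j=\theta_j(T)/\langle|\theta_j(T)|^2\rangle^{1/2}$. We introduce $g_{ij}=\langle\xi_i\xi_j^*\rangle$, the operator $K=W(W+iH)^{-1}$, and the numbers
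\begin{equation}
\eta_1=\Big\|\frac{\theta(T)}a-\xi\Big\|+\Big\|\frac{\dot\theta(T)}{\Gamma a}-\xi\Big\|+\|K\xi-\xi\|,\qquad
\eta_2^2=\frac1M\sum_{ij}|(K^\dagger K)_{ij}|\,|g_{ij}|^3 .
\end{equation}
The trial solution is
\begin{equation}
\tilde{\mathbf S}=\mathbf n(A\xi),\qquad h=\tilde s-p(A)\xi,\qquad \tilde E=K(\dot A\xi+\Gamma h).
\end{equation}
It obeys the Bloch equations in the field $\dot A\xi$, so $\|\mathbf e\|\le\|\tilde E-\dot A\xi\|$. Using $(\kappa+iH)K=W-\Gamma K$ and (\ref{pend}), we find
\begin{equation}
f=(\ddot A-\Gamma\dot A)(K-1)\xi+\Gamma K(\dot h-\Gamma h). \label{f}
\end{equation}

Both $h_j$ and $\dot h_j$ have the form $\xi_j\varphi(|\xi_j|^2)$ and are orthogonal to $\xi_j$. They can be expanded in the orthonormal Laguerre functions $\psi_n=\xi L_n^{(1)}(|\xi|^2)/\sqrt{n+1}$ with $n\ge1$. Mehler's formula for complex Gaussian variables states that
\[
\langle\psi_m(\xi_i)\psi_n^*(\xi_j)\rangle=\delta_{mn}\,g_{ij}|g_{ij}|^{2n}.
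\]
Since $\langle|h|^2\rangle\le A^2$ and $\langle|\dot h|^2\rangle\le\dot A^2$, it follows that
\begin{equation}
\|Kh\|\le\eta_2|A|,\qquad\|K\dot h\|\le\eta_2|\dot A| . \label{Kh}
\end{equation}
Saturation thus distorts the polarization strongly, but the distortion hardly radiates when $\eta_2$ is small.

We also need bounds on $A$. The definition of $p$ gives $|p|\le|A|$ and $|p-A|\le|A|^3/3$. Applying the argument of (\ref{gron}) to the scalar equation (\ref{pend}), we get
\[
|A|\le2u,\qquad |A-u|+|\dot A-\Gamma u|/W\le\tfrac43u^3 .
\]
Integration of (\ref{pend}) then gives $|\dot A|\le2\Gamma u$ and $|\ddot A|\le4\Gamma Wu$.

By (\ref{f}) and (\ref{Kh}), the last two terms of (\ref{gron}) are at most a constant times $\Gamma(\eta_1+\eta_2)u$. The two trial solutions differ at $T$ by at most a constant times $a(a^2+\eta_1+\eta_2)$, because $|\mathbf n(\theta)-\mathbf n(\theta')|\le|\theta-\theta'|$. Integrating (\ref{gron}), we obtain for $t\ge T$
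\begin{equation}
\|\mathbf S-\mathbf n(A\xi)\|+\frac{\|E-\dot A\xi\|}W\le
c_0\,u\Big[a^2+\eta_0+(\eta_1+\eta_2)\Big(1+\ln\frac ua\Big)\Big], \label{main}
\end{equation}
where $c_0$ is an absolute constant. This inequality holds for every sample and every $\kappa$. The numbers $\eta_0$, $\eta_1$ and $\eta_2$ refer only to the linear problem.

Let us evaluate them by diffusion theory, first for reflecting faces. A mode with detuning $\Omega$ grows with an exponent $\chi$ that satisfies $\chi(\chi+\kappa+i\Omega)=\Gamma W$. Near resonance
\[
\mathrm{Re}\,\chi=\Gamma-\frac{\Gamma W\Omega^2}{(\Gamma+W)^3}+\dots
\]
At time $T$ the amplified band has width of order $W/\sqrt{\Gamma T}$. Summation over modes gives
\[
\langle|\theta|^2\rangle\sim\varepsilon^2+\frac{e^{2\Gamma t}}{\mathcal N\sqrt{1+\Gamma t}},\qquad \mathcal N=\frac{\rho}{\nu W}.
\]
The number $\mathcal N$ takes the place of $N_C$, and $2\Gamma t_0\simeq\ln\mathcal N$. Inside the band, $K-1$ and $\chi/\Gamma-1$ are of order $(\Gamma T)^{-1/2}$. The variance of $\theta_j$ is uniform up to fluctuations of order $(kl)^{-1/2}$. Therefore
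\begin{equation}
\eta_0\sim a^2+\varepsilon^3e^{\Gamma t_0},\qquad
\eta_1\sim(\ln\mathcal N)^{-1/2}+(kl)^{-1/2}+\varepsilon/a .
\end{equation}
The term $\varepsilon^3e^{\Gamma t_0}$ is small when $\rho\lambda^3\gg\mathcal N^{1/3}$, up to a logarithm. The number $\eta_2$ is estimated as in (\ref{eta}), with $\omega_1$ replaced by $W$ and $L$ by the smaller of $L$ and $\sqrt{D/W}$.

All terms in the bracket of (\ref{main}) except those of order $a^2$ are thus small, and $a$ can be chosen as small as we wish. At fixed $\Gamma(t-t_0)$ the solution tends to $\mathbf S=\mathbf n(A\xi)$, and $\bar w$ tends to $U(A)$. For $\kappa\tau_0\gg1$ we recover (\ref{pulse}).

The final state of (\ref{pend}) is the same for every $\kappa>0$. The energy $\tau_0^2\dot A^2/2+U(A)$ decreases from $1$, so $\dot A$ is bounded and $A$ cannot return to zero. The quantity $\dot A+\kappa A$ decreases whenever $A>A_*$, so $A$ is bounded. The pendulum must therefore stop at the only remaining equilibrium, $A_*$. The fraction $0.642$ does not depend on the loss rate.

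Finally we consider an open slab with slow escape, $\kappa=0$ and $\omega_1\tau_0\ln\mathcal N\ll1$. This is the regime in which spiking was expected \cite{Z1}. Up to the time of the pulse the faces affect the linear solution only in layers of thickness $\sqrt{Dt_0}\ll L$. The norms are volume averages, so the right side of (\ref{main}) remains small.

The pendulum now conserves energy, $\tau_0^2\dot A^2/2=1-U(A)$. In the potential $\cos A$ it would climb back to its initial height, and the atoms would reabsorb the whole field. The potential $U$ is negative beyond $A_*$ and tends to zero, so $A$ grows without bound. The number of photons per atom is
\begin{equation}
\frac{\tau_0^2\|E\|^2}4=\frac{1-U(A)}2=\frac A2F\Big(\frac A2\Big). \label{thick}
\end{equation}
Since $U'$ has only one positive zero, this number rises to $0.642$ and then decreases monotonically to $1/2$. Individual atoms continue their Rabi oscillations, each at its own frequency, but the mean intensity in the bulk does not oscillate.

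\section{Conclusions}

The length of a diffusive trajectory sets the time scale of superfluorescence in photonic paint, and the statistics of speckle sets the shape of the pulse. For uniform mean intensity the hyperbolic secant is replaced by Eq.~(\ref{pulse}), and more than a third of the energy remains in the atoms. For an open slab the peak obeys (\ref{bound}) and the leading edge is given by (\ref{compare}). In the bulk of a thick sample, spiking is replaced by the single overshoot (\ref{thick}).

The inequalities (\ref{closure}) and (\ref{main}) are exact within the classical scalar model, while their right sides were evaluated in the diffusion approximation for linear waves. The pulse shapes are the leading terms at large $\ln N_C$ and apply within any fixed number of pulse widths from the peak. We have not determined the later fate of the trapped energy, the emission from the surface layer of a thick sample, or a closed form for the whole pulse of the open slab.

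\end{document}
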